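\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[A short proof of regularity in codimension one]{A short proof of the regularity of CR-mappings\\ of codimension one into Levi-degenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kossovskiy, Lamel and Xiao on CR-transversal $C^2$ maps from a strongly pseudoconvex hypersurface in $\C^n$ into a possibly Levi-degenerate hypersurface in $\C^{n+1}$. The argument uses no normal forms and does not separate the Levi-degenerate points of the target from the others. The smooth and real-analytic reflection principles on which it rests are proved as well.
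\end{abstract}

\maketitle

\section{Introduction}

The {\em reflection principle} in several complex variables asserts that, under suitable nondegeneracy conditions, a finitely differentiable CR-map is as regular as the manifolds between which it acts. For hypersurfaces of equal dimension it originates with Fefferman \cite{Fe}, Lewy \cite{Le2} and Pinchuk \cite{Pi}. The case of positive codimension was taken up by Webster \cite{W}, Forstneri\v{c} \cite{Fo} and Huang \cite{Hu}. Lamel \cite{L1, L2} proved the regularity of finitely nondegenerate maps, and Berhanu and Xiao \cite{BX1, BX2} obtained regularity on a dense open set for Levi-nondegenerate targets.

{\em Levi-degenerate} targets in codimension one were treated by Kossovskiy, Lamel and Xiao \cite{KLX}. Our purpose is to give a simple proof of their four theorems, which we now state. A CR-map $F\colon M\to M'$ between real hypersurfaces is {\em CR-transversal} if $dF(\C T_pM)$ is not contained in $T^{1,0}_{F(p)}M'+T^{0,1}_{F(p)}M'$ for any $p\in M$. The nondegeneracy conditions are recalled in Section 2, and ``smooth'' means $C^\infty$. In all four statements,
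\begin{quote}
{\em $M\subset\C^n$, $n\geq 2$, is a smooth strongly pseudoconvex hypersurface, $M'\subset\C^{n+1}$ is a smooth real hypersurface, and $F\colon M\to M'$ is a CR-transversal CR-map of class $C^2$.}
\end{quote}
The main result gives regularity at every point.

\begin{theorem}\label{T1}
If $M'$ is uniformly $2$-nondegenerate, then $F$ is smooth on all of $M$. If, in addition, $M$ and $M'$ are real-analytic, then so is $F$.
\end{theorem}

For more general targets, regularity holds generically.

\begin{theorem}\label{T2}
If $M'$ is finitely nondegenerate at each of its points, then $F$ is smooth on a dense open subset of $M$.
\end{theorem}

\begin{theorem}\label{T3}
If $M'$ is real-analytic and holomorphically nondegenerate, then $F$ is smooth on a dense open subset of $M$.
\end{theorem}

\begin{theorem}\label{T4}
If $M$ and $M'$ are real-analytic and $M'$ is holomorphically nondegenerate, then $F$ is real-analytic on a dense open subset of $M$.
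\end{theorem}

The following example from \cite{KLX} shows what has to be excluded.

\begin{example}
Take $M'=M\times\C$ and $F(Z)=(Z,g(Z))$, with $g$ a nowhere smooth CR function of class $C^2$. The equation of $M'$ gives no information on $F$ in the direction $X=(0,\dots,0,1)$, and this direction is responsible for the degeneracy of $M'$.
\end{example}

Our proof consists in finding this direction in general. Let $\rho$ define $M'$. The equation $\rho(F)=0$ and its first CR derivatives control $F$ in all directions but one, $X$. Where $F$ fails to be regular, no further equation can control $X$. Applied to the second derivatives of $\rho(F)=0$, this shows that $X$ is CR, and Theorem \ref{T1} follows in a few lines. The key observation for the other theorems is Lemma \ref{stable}: if $F$ is nowhere regular, an identity $b(F)\cdot X=0$ may be differentiated along {\em every} CR vector field of $M'$, and not only along those coming from $M$. Starting from the complex gradient of $\rho$, one contradicts finite nondegeneracy at once.

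In \cite{KLX}, Theorem \ref{T1} is obtained from a normalization of the map, a computation in the normalized coordinates, and the theorems of \cite{L1, L2}. The other three also use the Levi-nondegenerate case \cite{BX2}, an induction with case distinctions on the order of degeneracy, and either an analysis of the locus of infinite degeneracy or the method of Mir \cite{Mi}. None of these steps is needed here, and we quote only the three classical facts listed in Section 2.

Several of our ideas have earlier sources. Reducing Theorem \ref{T1} to the second-order equations is the strategy of \cite{KLX}, carried to higher codimension by Xiao \cite{X}. The bilinear form in Section 4 is a version of the tensor used by Greilhuber and Lamel \cite{GL}. The device of producing new CR functions when differentiation stops raising the rank, and of conjugating the resulting identities, comes from \cite{Hu, BX1, BX2}. Lamel and Mir \cite{LM} developed it into a general theorem, which attaches a CR family of formal complex submanifolds to a nowhere smooth map. Our $X$ corresponds to the first-order term of such a family, and Lemma \ref{stable} makes the higher-order terms unnecessary. Finally, Proposition \ref{reflection} is known in substance \cite{L1, L2, BX1, LM}, and its real-analytic case is the argument of Lewy and Pinchuk. In the smooth case we follow the scheme of \cite{NWY, L1}, but the ordinary implicit function theorem, applied to a Taylor polynomial, replaces the almost holomorphic one.

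Section 2 fixes the notation and constructs $X$. Section 3 proves the reflection principle. The theorems are deduced in Sections 4--6, and a closing remark relates the proof to a conjecture in \cite{KLX}.

\section{Preliminaries}

We treat two categories together: {\em regular} means either smooth throughout or real-analytic throughout, and $M$, $M'$ are regular. Let $Z$, $W$ be the coordinates in $\C^n$, $\C^{n+1}$, and let $r$, $\rho$ be regular local defining functions of $M$, $M'$. We write $\xi\cdot\eta=\sum\xi_\mu\eta_\mu$ and, for $\xi\in\C^{n+1}$,
$$\partial_\xi\varphi=\varphi_W\cdot\xi,\qquad \bar\partial_\xi\varphi=\varphi_{\bar W}\cdot\bar\xi .$$
CR vector fields are regular tangent vector fields of type $(0,1)$, and they act on vectors componentwise. We fix a local basis $L_1,\dots,L_{n-1}$ of CR vector fields on $M$. Since $L_jF=0$,
\begin{equation}\label{chain}
L_j(\varphi\circ F)=\varphi_{\bar W}(F)\cdot L_j\bar F .
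\end{equation}

\begin{definition}[\cite{BHR}]
For $q\in M'$, let $E_k(q)\subset\C^{n+1}$ be the span of the vectors $\Lambda_1\cdots\Lambda_l\,\rho_W(q)$, where $0\le l\le k$ and $\Lambda_1,\dots,\Lambda_l$ are CR vector fields on $M'$. The hypersurface $M'$ is {\em finitely nondegenerate} at $q$ if $E_k(q)=\C^{n+1}$ for some $k$. It is {\em uniformly $2$-nondegenerate} if $E_1(q)\neq E_2(q)=\C^{n+1}$ for all $q$. A real-analytic $M'$ is {\em holomorphically nondegenerate} if no nonzero germ of a holomorphic vector field is tangent to it.
\end{definition}

We use the following classical facts.

\begin{itemize}
\item[(A)] {\em Lewy extension} \cite{Le1, BER}. If the Levi form of a smooth hypersurface is nonzero at $p$, there is a side $\Omega$ to which every CR function of class $C^k$, $k\ge0$, extends holomorphically near $p$. The extension is $C^k$ up to the hypersurface.
\item[(B)] {\em Edge of the wedge} \cite{Ru}. Let $\Gamma_0\subset\R^N$ be an open convex cone. A function near $0\in\R^N$ is real-analytic at $0$ if it is the continuous boundary value of holomorphic functions defined near $0$ in each of the wedges $\R^N\pm i\Gamma_0$.
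\item[(C)] A holomorphically nondegenerate real-analytic hypersurface is finitely nondegenerate on a dense subset \cite[Chapter XI]{BER}.
\end{itemize}

We denote a CR function and its extension by the same letter. In particular, the Jacobian matrix $F_Z$ is CR and of class $C^1$ on $M$. Put
$$\theta_0=\rho_W\circ F,\qquad \theta_j=L_j\theta_0\quad(1\le j\le n-1).$$

\begin{lemma}\label{line}
The vectors $\theta_0,\dots,\theta_{n-1}$ are linearly independent. Near each point of $M$, their common annihilator is spanned by a $C^1$ map $X$ into $\C^{n+1}$, one of whose components is identically $1$. Moreover,
\begin{equation}\label{split}
T^{0,1}_{F(x)}M'=dF(T^{0,1}_xM)\oplus\C\,\bar\partial_{X(x)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho\circ F$ vanishes on $M$, we have $\theta_0F_Z=\lambda r_Z$ on $M$ with $\lambda$ of class $C^1$. Transversality means that $\lambda$ has no zeros. Applying $L_j$ gives
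$$\theta_jF_Z=\lambda L_jr_Z+(L_j\lambda)r_Z .$$
As $M$ is Levi-nondegenerate, $r_Z,L_1r_Z,\dots,L_{n-1}r_Z$ form a basis of $\C^n$, and hence so do $\theta_0F_Z,\dots,\theta_{n-1}F_Z$. Thus the $\theta_j$ are independent, and Cramer's rule provides $X$. It also follows that $F_Z$ is injective and that $X$ is not in its range. Since $\theta_0\cdot X=0$, the vector $\bar\partial_X$ is tangent to $M'$, and \eqref{split} follows by counting dimensions.
\end{proof}

\section{Reflection}

Fix $p\in M$. Let $\A$ be the algebra of germs at $p$ generated by the regular functions on $M$ and the conjugates of the continuous CR functions. If $g$ is a $C^1$ CR function, then $L_j\bar g$ is a combination, with regular coefficients, of the conjugates of the CR functions $\partial g/\partial Z_k$. Hence the components of $L_j\bar F$ and $L_kL_j\bar F$ belong to $\A$.

\begin{definition}
A {\em relation} at $p$ is a finite sum
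$$R(x,W)=\sum_l a_l(x)\,b_l(W),\qquad a_l\in\A,\quad b_l\text{ regular near }F(p)\in\C^{n+1},$$
such that $R(x,F(x))=0$ for all $x\in M$ near $p$. Its {\em gradient} is $R_W(p,F(p))$.
\end{definition}

\begin{proposition}\label{reflection}
If the gradients of the relations at $p$ span $\C^{n+1}$, then $F$ is regular near $p$.
\end{proposition}

\begin{proof}
Collect $n+1$ relations into a vector $R=\sum a_lb_l$ with $R_W(p,F(p))$ invertible. Choose a regular parametrization $c$ of $M$ with $c(0)=p$, and regard functions on $M$ as functions of $x\in\R^{2n-1}$. The vectors $v$ for which $i\,\partial_vc(0)$ points transversally into $\Omega$ form an open half-space $\Gamma\subset\R^{2n-1}$. All statements below are local near the origin.

\smallskip
{\bf The real-analytic case.} The complexification of $c$ maps a wedge $\R^{2n-1}+i\Gamma_0$ into $\Omega$. So $F$ extends holomorphically to this wedge, while $\bar F$ and the $a_l$ extend to the opposite one. Treating $W$ and $\bar W$ as independent variables, we solve $\sum a_lb_l=0$ for $W$ and obtain $F=\Psi((a_l),\bar F)$ with $\Psi$ holomorphic. Thus $F$ extends to both wedges, and (B) applies.

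\smallskip
{\bf The smooth case.} Fix $v\in\Gamma$ and an integer $m\geq2$. Introduce a real variable $t$ and put $D=\partial_v-i\partial_t$, $\bar D=\partial_v+i\partial_t$. A smooth function $\varphi(x)$ has the extension
$$\tilde\varphi(x,t)=\sum_{k=0}^m\frac{(it)^k}{k!}\,\partial_v^k\varphi(x),\qquad\text{with}\quad \bar D\tilde\varphi=O(|t|^m).$$
For $t>0$, the point $\tilde c(x,t)$ lies in $\Omega$, at a distance from $M$ comparable to $t$. By the Cauchy estimates, $\bar D(g\circ\tilde c)=g_Z\cdot\bar D\tilde c=O(t^{m-1})$ for every continuous CR function $g$. Extending the generators $\varphi$ and $\bar g$ of $\A$ by $\tilde\varphi(x,-t)$ and $\overline{g\circ\tilde c}$, we obtain extensions of the $a_l$ which are continuous for $t\ge0$, smooth for $t>0$, and satisfy $Da_l=O(t^{m-1})$. The map $f=F\circ\tilde c$ has bounded first derivatives, and $\bar Df=O(t^m)$.

Consider the polynomial in $V\in\C^{n+1}$
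$$P(x,t,V)=\sum_l a_l(x,t)\sum_{|\alpha|\le m}\frac{V^\alpha}{\alpha!}\,(\partial_W^\alpha b_l)(f(x,t)).$$
We have $P(x,0,0)=0$, and $P_V(0,0,0)=R_W(p,F(p))$ is invertible. So $P=0$ has a solution $V(x,t)$, continuous for $t\geq0$ and smooth for $t>0$, with $V(x,0)=0$. When $D$ is applied to $P$ with $V$ held fixed, the terms containing $Da_l$ or $D\bar f$ are $O(t^{m-1})$. The terms containing $Df$ add up to $P_V\,Df$, except for those with $|\alpha|=m$. Differentiating $P(x,t,V(x,t))=0$ and inverting $P_V$, we therefore get
\begin{equation}\label{DV}
D(f+V)=O(|V|^m+t^{m-1}).
\end{equation}
In particular, $DV$ is bounded. Extended by zero to $t<0$, the map $V$ is continuous and $DV$ is bounded as a distribution. On each plane $(s,t)\mapsto(x+sv,t)$ we have $D=2\,\partial/\partial(s+it)$, so the Cauchy--Pompeiu formula shows that $V$ is H\"older continuous of exponent $1/2$ on these planes, uniformly in $x$. Hence $V=O(t^{1/2})$, and \eqref{DV} becomes $D(f+V)=O(t^{m/2})$.

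Now set $H(x,t)=f(x,t)$ for $t\ge0$ and $H(x,t)=(f+V)(x,-t)$ for $t\le0$. Let $\chi(x)$ and $\kappa(t)$ be cutoff functions with small supports, equal to $1$ near $0$. Then $u=\kappa\tilde\chi H$ is continuous and compactly supported, $u(x,0)=\chi F$, and $\bar Du=O(|t|^{m/2})$ for $t\ne0$. Its Fourier transform $\hat u(\eta,t)$ in $x$ thus satisfies
$$\bigl|\partial_t\bigl(e^{\tau t}\hat u\bigr)\bigr|\le C|t|^{m/2}e^{\tau t},\qquad \tau=v\cdot\eta .$$
Integration over the half-line $\tau t<0$ gives $|\widehat{\chi F}(\eta)|\le C'|v\cdot\eta|^{-m/2-1}$. Letting $v$ run through a basis of $\R^{2n-1}$ contained in $\Gamma$, with the same $\chi$, we find $\widehat{\chi F}(\eta)=O(|\eta|^{-m/2-1})$. As $m$ is arbitrary, $F$ is of class $C^k$ near $p$ for each $k$. The same $R$ serves at all points of a fixed neighborhood of $p$, so $F$ is smooth there.
\end{proof}

\section{Proof of Theorem \ref{T1}}

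Call $p\in M$ {\em singular} if $F$ is not regular in any neighborhood of $p$. The singular points form a closed set. The next lemma assumes no nondegeneracy of $M'$.

\begin{lemma}\label{singular}
Let $p$ be singular. Then
\begin{itemize}
\item[(i)] the gradient of every relation at $p$ annihilates $X(p)$;
\item[(ii)] $L_kX(p)=0$ for $1\le k\le n-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $\rho(F)=0$ by \eqref{chain} yields the relations
$$\rho,\qquad \sum_\mu (L_j\bar F_\mu)\,\rho_{\bar W_\mu},\qquad
\sum_\mu (L_kL_j\bar F_\mu)\,\rho_{\bar W_\mu}+\sum_{\mu,\sigma}(L_j\bar F_\mu)(L_k\bar F_\sigma)\,\rho_{\bar W_\mu\bar W_\sigma}.$$
The same computation, with $\rho_W$ in place of $\rho$, shows that their gradients are the values at $p$ of $\theta_0$, $\theta_j$ and $L_k\theta_j$. The vectors $\theta_0(p),\dots,\theta_{n-1}(p)$ span the hyperplane annihilating $X(p)$. By Proposition \ref{reflection}, no gradient can lie outside this hyperplane, which is (i).

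In particular, $\theta_j\cdot L_kX=-(L_k\theta_j)\cdot X=0$ at $p$ for $0\le j\le n-1$. So $L_kX(p)$ is a multiple of $X(p)$. It vanishes because one component of $X$ is identically $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $p$ is singular, and put $q=F(p)$. The $n$ independent vectors $\theta_j(x)$ lie in $E_1(F(x))$, and $E_1$ is nowhere equal to $\C^{n+1}$. Hence $E_1$ has constant dimension $n$ near $q$, and its annihilator is spanned by a smooth map $Y$ on $M'$. Normalizing $Y$ like $X$, we have $X=Y\circ F$.

The vector field $K=\bar\partial_Y$ is CR, since $\rho_W\cdot Y=0$. For any $\xi$ with $\rho_W\cdot\xi=0$, the complex Hessian of $\rho$ being Hermitian, we have $(K\rho_W)\cdot\xi=\overline{(\bar\partial_\xi\rho_W)\cdot Y}=0$. Thus $K\rho_W=h\rho_W$ for a smooth function $h$ on $M'$.

Let $\Lambda,\Lambda'$ be CR vector fields on $M'$. Differentiating $(\Lambda'\rho_W)\cdot Y=0$ gives
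\begin{equation}\label{form}
(\Lambda\Lambda'\rho_W)\cdot Y=-(\Lambda'\rho_W)\cdot\Lambda Y .
\end{equation}
At $q$, this expression is a linear function of $\Lambda(q)$. It vanishes for $\Lambda(q)=dF_p(L_k)$, because then $\Lambda Y(q)=L_kX(p)=0$. It also vanishes for $\Lambda=K$, because
$$K\Lambda'\rho_W=\Lambda'(h\rho_W)+[K,\Lambda']\rho_W\in E_1 .$$
By \eqref{split}, it vanishes at $q$ for all $\Lambda,\Lambda'$. So the nonzero vector $Y(q)$ annihilates $E_2(q)=\C^{n+1}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T2}}

To prove the remaining theorems, we must show that the singular set has empty interior. In this section and the next, suppose instead that it contains a nonempty open set $U$. We shrink $U$ so that $X$ is defined on $U$, and so that $F(U)$ lies in a connected coordinate patch $O\subset M'$ carrying $\rho$ and a basis of CR vector fields.

\begin{lemma}\label{stable}
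Let $b\colon O\to\C^{n+1}$ be regular, with $b(F)\cdot X=0$ on $U$. Then $(\Lambda b)(F)\cdot X=0$ on $U$ for every CR vector field $\Lambda$ on $O$.
\end{lemma}

\begin{proof}
By \eqref{split}, it suffices to differentiate $b$ in the directions $dF(L_k)$ and $\bar\partial_X$. By Lemma \ref{singular}(ii), $X$ is CR on $U$. Applying $L_k$ to $b(F)\cdot X=0$ therefore gives $(dF(L_k)\,b)\cdot X=0$. For the same reason, after $b$ is extended regularly off $M'$, the function
$$R(x,W)=\overline{X(x)}\cdot\overline{b(W)}$$
is a relation at each point of $U$. Lemma \ref{singular}(i) gives $\bar X\cdot\partial_X\bar b=0$, and conjugation gives $(\bar\partial_Xb)\cdot X=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $\rho_W(F)\cdot X=0$. By Lemma \ref{stable} and induction, $X(x)$ annihilates $E_k(F(x))$ for all $k$ and all $x\in U$. Hence
\begin{equation}\label{degenerate}
E_k(q)\neq\C^{n+1}\qquad\text{for all $k$ and all $q\in F(U)$},
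\end{equation}
contrary to finite nondegeneracy.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

We work in the smooth category for Theorem \ref{T3} and in the real-analytic one for Theorem \ref{T4}. The derivation of \eqref{degenerate} is valid in both, without any nondegeneracy assumption on $M'$. It remains to pass from $F(U)$ to all of $O$.

\begin{lemma}\label{flat}
A regular function $\varphi$ on $O$ which vanishes on $F(U)$ vanishes there to infinite order.
\end{lemma}

\begin{proof}
Extended off $M'$, both $\varphi$ and $\bar\varphi$ are relations at each point of $U$. By Lemma \ref{singular}(i), $d\varphi$ annihilates $\partial_X$ and $\bar\partial_X$. It also annihilates $dF(\C TM)$. By \eqref{split} and transversality, these vectors span $\C TM'$. So the first derivatives of $\varphi$ in the coordinates of $O$ vanish on $F(U)$, and we conclude by induction.
\end{proof}

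\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}]
Choose $\rho$ and the basis of CR vector fields on $O$ real-analytic. Let $\varphi$ be the determinant of any $n+1$ vectors of the form $\Lambda_1\cdots\Lambda_l\,\rho_W$, with the $\Lambda_j$ taken from this basis. By \eqref{degenerate} and Lemma \ref{flat}, $\varphi$ vanishes to infinite order on $F(U)$. Being real-analytic, it vanishes on $O$. So $M'$ is finitely nondegenerate at no point of $O$, which contradicts (C).
\end{proof}

\begin{remark}
Theorems \ref{T2}--\ref{T4} remain true if $M$ is only assumed finitely nondegenerate on a dense open subset, provided $F$ is of class $C^n$. Indeed, on a dense open subset of $M$ the spaces $E_0,\dots,E_{n-1}$ of $M$ have locally constant dimensions, so they increase strictly until they reach $\C^n$. There the Levi form is nonzero, so that (A) applies, and $E_{n-1}=\C^n$. Choose multiindices $\alpha_0=0,\alpha_1,\dots,\alpha_{n-1}$ of length at most $n-1$ such that the vectors $L^{\alpha_j}(\lambda r_Z)$ form a basis, and put $\theta_j=L^{\alpha_j}\theta_0$. Then $\theta_jF_Z=L^{\alpha_j}(\lambda r_Z)$, so Lemma \ref{line} holds. The vectors $\theta_j$ and $L_k\theta_j$ are gradients of relations obtained by differentiating $\rho(F)=0$ at most $n$ times, so Lemma \ref{singular} holds. Sections 5 and 6 are unchanged.

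This gives the conjecture stated in the introduction of \cite{KLX}, with $k(n)=n$, in the real-analytic case, and in the smooth case for targets that are finitely nondegenerate at every point. We make no claim for smooth targets that are finitely nondegenerate only on a dense subset.
\end{remark}

\begin{thebibliography}{NWY}

\bibitem[BER]{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, {\em Real Submanifolds in Complex Space and Their Mappings}, Princeton Math. Ser. 47, Princeton Univ. Press, 1999.

\bibitem[BHR]{BHR} M. S. Baouendi, X. Huang and L. P. Rothschild, Regularity of CR mappings between algebraic hypersurfaces, {\em Invent. Math.} 125 (1996), 13--36.

\bibitem[BX1]{BX1} S. Berhanu and M. Xiao, On the $C^\infty$ version of the reflection principle for mappings between CR manifolds, {\em Amer. J. Math.} 137 (2015), 1365--1400.

\bibitem[BX2]{BX2} S. Berhanu and M. Xiao, On the regularity of CR mappings between CR manifolds of hypersurface type, {\em Trans. Amer. Math. Soc.} 369 (2017); arXiv:1411.2043.

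\bibitem[Fe]{Fe} C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, {\em Invent. Math.} 26 (1974), 1--65.

\bibitem[Fo]{Fo} F. Forstneri\v{c}, Extending proper holomorphic mappings of positive codimension, {\em Invent. Math.} 95 (1989), 31--61.

\bibitem[GL]{GL} J. Greilhuber and B. Lamel, Regularity of CR maps into uniformly pseudoconvex hypersurfaces and applications to proper holomorphic maps, arXiv:2302.14016.

\bibitem[Hu]{Hu} X. Huang, On the mapping problem for algebraic real hypersurfaces in the complex spaces of different dimensions, {\em Ann. Inst. Fourier} 44 (1994), 433--463.

\bibitem[KLX]{KLX} I. Kossovskiy, B. Lamel and M. Xiao, Regularity of CR-mappings of codimension one into Levi-degenerate hypersurfaces, {\em Comm. Anal. Geom.} 29 (2021), 151--181; arXiv:1609.00652.

\bibitem[L1]{L1} B. Lamel, A $C^\infty$-regularity theorem for nondegenerate CR mappings, {\em Monatsh. Math.} 142 (2004); arXiv:math/0012010.

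\bibitem[L2]{L2} B. Lamel, A reflection principle for real-analytic submanifolds of complex spaces, {\em J. Geom. Anal.} 11 (2001).

\bibitem[LM]{LM} B. Lamel and N. Mir, On the $C^\infty$ regularity of CR mappings of positive codimension, {\em Adv. Math.} 335 (2018), 696--734.

\bibitem[Le1]{Le1} H. Lewy, On the local character of the solutions of an atypical linear differential equation in three variables and a related theorem for regular functions of two complex variables, {\em Ann. of Math.} 64 (1956), 514--522.

\bibitem[Le2]{Le2} H. Lewy, On the boundary behavior of holomorphic mappings, {\em Accad. Naz. Lincei} 35 (1977), 1--8.

\bibitem[Mi]{Mi} N. Mir, Holomorphic deformations of real-analytic CR maps and analytic regularity of CR mappings, {\em J. Geom. Anal.} 27 (2017), 1920--1939.

\bibitem[NWY]{NWY} L. Nirenberg, S. Webster and P. Yang, Local boundary regularity of holomorphic mappings, {\em Comm. Pure Appl. Math.} 33 (1980), 305--338.

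\bibitem[Pi]{Pi} S. I. Pinchuk, On the analytic continuation of holomorphic mappings, {\em Mat. Sb.} 98 (1975), 416--435.

\bibitem[Ru]{Ru} W. Rudin, {\em Lectures on the Edge-of-the-Wedge Theorem}, CBMS Regional Conf. Ser. in Math. 6, Amer. Math. Soc., 1971.

\bibitem[W]{W} S. M. Webster, On mapping an $n$-ball into an $(n+1)$-ball in complex space, {\em Pacific J. Math.} 81 (1979), 267--272.

\bibitem[X]{X} M. Xiao, Regularity of mappings into classical domains, {\em Math. Ann.} 378 (2020).

\end{thebibliography}

\end{document}
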